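\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cc}{C_D^{\rm conj}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pa}{\partial}

\title{Shape Dependence of R\'enyi Entropy in General Conformal Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The response of the R\'enyi entropy of a CFT to a small deformation of a flat entangling surface is fixed by one coefficient, $C_D(n)$. We compute it to order $(n-1)^2$ in a general CFT in any dimension $d\geq3$, without using holography. Its departure from the conjectured relation with the weight of the twist operator is a positive constant times an energy flux in the conformal collider, and so cannot be negative. We prove the universal relation conjectured by Chu and Miao, allowing for scalars of dimension $d-2$. We extend the result to chemical potentials and monodromy defects, and apply it to the three-dimensional Ising model. For any CFT with a hydrodynamic regime, we also show that the ratio of $C_D$ to its conjectured value tends to $d/(2d-2)$ as $n\to0$. The first two corrections are fixed by the shear viscosity and the relaxation time.
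\end{abstract}

\section{Introduction and Summary}
\label{intro}

The R\'enyi entropies $S_n=\frac{1}{1-n}\log\Tr\varrho^n$ of a region depend on the theory and on the shape of the entangling surface. In a conformal field theory (CFT), $\Tr\varrho^n$ is the expectation value of a twist operator, which is a conformal defect of codimension two. The quadratic response of $S_n$ to a deformation of a plane or a sphere is then fixed by the norm $C_D(n)$ of the displacement operator on this defect \cite{BMMS}. A second quantity, the conformal weight $h_n$ of the twist operator, is much easier to compute, since it is a thermal energy density on hyperbolic space \cite{HMS}. Several conjectures \cite{LMS,LP,BMW,BM} were shown in \cite{BMMS} to amount to the equality of $C_D$ with
\begin{equation}
\Cc(n)=\frac{\Gamma(d+1)}{\pi^{d/2-1}\,\Gamma(d/2)}\,h_n\,.
\label{conj}
\end{equation}
We will study the mismatch $\M_n=C_D-\Cc$.

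The mismatch vanishes at first order in $n-1$ in every CFT \cite{FLP}. It does not vanish at second order in Einstein gravity, as was found for $d=4$ in \cite{Dong} and for general $d$ in \cite{BCDGMM,BDF}. Ref.~\cite{BCDGMM} also treated Gauss-Bonnet gravity and left three questions open:
\begin{enumerate}
\item Why does the second order mismatch vanish exactly at the lower unitarity bound on the Gauss-Bonnet coupling?
\item Is $\pa_n^2C_D|_{n=1}$ fixed by the three-point function $\vev{TTT}$? That reference suggested so, but noted that in $d=3$ no linear formula fits free scalars, free fermions and Einstein gravity at once.
\item Why is the $n\to0$ limit of $C_D/\Cc$ independent of the coupling?
\end{enumerate}
Chu and Miao \cite{CM} then computed $\pa_n^2C_D|_{n=1}$ in general higher curvature gravity, in terms of the parameters $C_T,t_2,t_4$ of $\vev{TTT}$. Their formula fails for free scalars. However, they found one combination with $\pa_n^2h_n|_{n=1}$ which works in all their examples, and conjectured that it is universal. Chemical potentials were included, again holographically, in \cite{BBCG}. To our knowledge, none of these second order results has been derived for a general CFT.

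In this paper we give such a derivation and answer the three questions. Our main result is
\begin{equation}
C_D-\Cc=\frac{\pi^2(d-2)}{d(d-1)^2(d+1)}\;C_T\,E\,(n-1)^2+\cdots\,,\qquad E\geq0\,.
\label{main}
\end{equation}
Here $E$ is an energy flux in the conformal collider \cite{HM}, and its sign follows from the averaged null energy condition (ANEC) \cite{FLPW,HKT}. If the modular Hamiltonian has no term localized on the entangling surface, then $E$ equals
\begin{equation}
E_T=1+\frac{d-3}{d-1}\,t_2+\frac{d^2-d-4}{d^2-1}\,t_4\,,
\label{ET}
\end{equation}
and eq.~\eqref{main} extends the holographic formula of \cite{CM} to all such CFTs. A scalar of dimension $d-2$ can supply a localized term, and $E$ is then given by eq.~\eqref{Efull}. In both cases we show that
\begin{equation}
\pa_n^2\Big(C_D-\frac{2(d-1)}{d}\,\Cc\Big)\Big|_{n=1}
=\frac{4\pi^2(d-2)}{d(d+1)}\,C_T\Big[1+\frac{d-3}{d(d-1)}\,t_2+\frac{4(d^2-2d-2)}{d(d^2-1)(d+2)}\,t_4\Big].
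\label{law}
\end{equation}
For $d=4$ and $d=3$ this is the conjecture stated in eqs.~(14) and (21) of \cite{CM}. In the opposite limit of small $n$, we find
\begin{equation}
\frac{C_D}{\Cc}=\frac{d}{2(d-1)}\Big[1+4\pi(d-2)\,\frac{\eta}{s}\,\big(n-2\pi T\tau_\pi\,n^2\big)+\cdots\Big]
\label{hydro}
\end{equation}
for any CFT with a hydrodynamic regime. Here $\eta/s$ and $T\tau_\pi$ are the dimensionless shear viscosity and relaxation time of its plasma in flat space. The effect of thermal fluctuations on this expansion is given in section \ref{fluid}.

Our assumptions are the following. The CFT is unitary, and in $d=3$ it preserves parity. As is standard in this subject, the defect Ward identities are taken to hold for real $n$, and the expansion about $n=1$ is generated by insertions of the modular Hamiltonian. Relevant defect couplings, if there are any, are forbidden by symmetry or tuned to zero. Eq.~\eqref{hydro} relies in addition on hydrodynamics as an effective theory.

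We build on several earlier ideas: the modular Hamiltonian of a null cut \cite{Wall,FLPW,CTT}, its use as an effective twist operator \cite{HMS}, and the boundary term of the free scalar \cite{LLPS,HN}. Light-ray operators were used to study the twist defect near $n=1$ in \cite{BFKW,BCFLS}. The description of the leading $n\to0$ limit by an ideal fluid is due to \cite{ACM1,ACM2}; see also \cite{KOP}. The new step near $n=1$ is to isolate $\M_n$ with a distant deformation, which reduces the problem to an elementary integral.

Section \ref{cft} sets up this observable. Section \ref{collider} evaluates it at second order and derives eqs.~\eqref{main} and \eqref{law}, together with the charged generalization. Section \ref{fluid} derives eq.~\eqref{hydro}, and section \ref{discussion} discusses the results. Appendix \ref{appA} contains the identities needed for scalars of dimension $d-2$, and appendix \ref{appB} checks eq.~\eqref{hydro} in Einstein gravity.

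\section{The CFT Story}
\label{cft}

We use $u=x^1+x^0$ and $v=x^1-x^0$, so that $ds^2=du\,dv+dy^2$. The entangling surface $\Si$ is at $u=v=0$, and the region of interest is the wedge $u,v>0$. Indices $a,b,c$ are normal to $\Si$ and $i,j$ are parallel to it. We write
\begin{equation}
\rho^2=uv\,,\qquad \ell=\pa_u\,,\qquad \nu=d/2\,,\qquad S_d=2\pi^\nu/\Gamma(\nu)\,,
\end{equation}
so that $\ell\cdot x=v/2$. Brackets $\vev{\cdots}_n$ denote expectation values in the state $\varrho^n/\Tr\varrho^n$, and brackets without a label refer to the vacuum. The coefficients $C_T$, $h_n$ and $C_D$ have their usual normalizations:
\begin{equation}
\vev{T_{uu}(x)T_{uu}(0)}=\frac{C_T\,v^4}{4\,(x^2)^{d+2}}\,,\quad
\vev{T_{uu}}_n=-\frac{d\,h_n}{8\pi n}\,\frac{v^2}{\rho^{d+2}}\,,\quad
\vev{D_a(w)D_b(0)}_n=\frac{C_D\,\delta_{ab}}{w^{2d-2}}\,.
\label{defs}
\end{equation}

A displacement $f^a(w)$ of the entangling surface changes the stress tensor by
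\begin{equation}
\delta\vev{T_{\mu\nu}(x)}_n=-\int d^{d-2}w\,f^a(w)\,\vev{D_a(w)T_{\mu\nu}(x)}_n\,.
\label{resp}
\end{equation}
Conformal symmetry and the Ward identities fix this correlator in terms of $C_D$ and $h_n$ \cite{Billo}. The full expression is in section 2 of \cite{BCDGMM}. Placing $x$ at $y=0$ and trading $C_D,h_n$ for $\M_n,\Cc$, its null component is
\begin{equation}
\vev{D_u(w)T_{uu}(x)}_n=\frac{v^3}{8\pi n}\;
\frac{2\Cc\rho^4+\M_n\big(w^4-\frac{2d}{d-2}\,w^2\rho^2+\rho^4\big)}{\rho^4\,(\rho^2+w^2)^{d+1}}\,.
\label{DT}
\end{equation}
The term with $\Cc$ decays faster at large $w$ than the term with $\M_n$. A distant deformation therefore measures the mismatch directly:
\begin{equation}
\lim_{|w|\to\infty}w^{2d-2}\,\vev{D_u(w)T_{uu}(x)}_n=\frac{\M_n}{8\pi n}\,\frac{v}{u^2}\,.
\label{far}
\end{equation}
In section \ref{fluid} we need all the components which survive this limit:
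\begin{equation}
\begin{split}
w^{2d-2}\vev{D_aT_{bc}}_n&\to\frac{\Cc}{2\pi n}\,\frac{x_b\,g_{ac}+x_c\,g_{ab}-x_a\,g_{bc}}{\rho^2}+\frac{\M_n}{\pi n}\,\frac{x_ax_bx_c}{\rho^4}\,,\\
w^{2d-2}\vev{D_aT_{ij}}_n&\to-\frac{\M_n}{(d-2)\pi n}\,\frac{x_a}{\rho^2}\,\delta_{ij}\,.
\end{split}
\label{farall}
\end{equation}

\subsection{Null Deformations}

To evaluate eq.~\eqref{far}, it suffices to move the entangling surface within the null plane $v=0$, to $u=f(y)$. The modular Hamiltonian is then known exactly \cite{Wall,FLPW,CTT}. For the complement of our region it is
\begin{equation}
K_f=2\pi\int d^{d-2}y\int_{-\infty}^{f(y)}du\,\big(f(y)-u\big)\,\X(u,0,y)\,,\qquad
\X=T_{uu}+\xi\,\pa_u^2O\,.
\label{Kf}
\end{equation}
The second term of $\X$ integrates to $2\pi\xi\int O$ over the entangling surface. It is the familiar ambiguity of a one-sided modular Hamiltonian, and scale invariance requires $O$ to have dimension $d-2$. If several such scalars exist, $\xi O$ stands for the combination which appears. We will not need the value of $\xi$. For a free scalar it is nonzero \cite{LLPS,HN}.

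The reduced density matrices of a region and of its complement act in the same way on the vacuum. Hence, as in \cite{HMS},
\begin{equation}
\vev{T_{uu}}_{n,f}=\frac{\vev{e^{-(n-1)K_f}\,T_{uu}}}{\vev{e^{-(n-1)K_f}}}
=-(n-1)\vev{K_fT_{uu}}+\tfrac12(n-1)^2\vev{K_fK_fT_{uu}}+\cdots\,.
\label{expand}
\end{equation}
All operators in $K_f$ are spacelike to the probe $T_{uu}(x)$. A further coupling of order $(n-1)^2$ to $\int O$ would not contribute at this order, because $\vev{O\,T}=0$. We now differentiate at $f=0$, using
\begin{equation}
\frac{\delta K_f}{\delta f(w)}=2\pi L(w)\,,\qquad L(w)=\int_0^\infty ds\,\X(-s,0,w)\,.
\end{equation}
Comparison with eq.~\eqref{resp} gives
\begin{equation}
\vev{D_u(w)T_{uu}}_n=2\pi(n-1)\vev{L(w)T_{uu}}-\pi(n-1)^2\vev{\{K_0,L(w)\}\,T_{uu}}+\cdots\,.
\label{DTexp}
\end{equation}

The first term follows from eq.~\eqref{defs}:
\begin{equation}
\vev{L(w)T_{uu}(x)}=\frac{C_T\,v^3}{4(d+1)\,(\rho^2+w^2)^{d+1}}\,.
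\label{first}
\end{equation}
Matching to eq.~\eqref{DT}, we find $\M_n=0$ and $\Cc=2\pi^2C_T(n-1)/(d+1)$ at first order. This is the result of \cite{FLP,HMS}. At second order, eqs.~\eqref{far} and \eqref{DTexp} give
\begin{equation}
\M_n=-32\pi^3\,(n-1)^2\,\frac{u^2}{v}\lim_{|w|\to\infty}w^{2d-2}\,I(w)+\cdots\,,
\label{master}
\end{equation}
where
\begin{equation}
I(w)=\int d^{d-2}y_1\int_0^\infty ds_1\,s_1\int_0^\infty ds_2\;G\,,\qquad
G=\vev{\X(x_1)\,\X(x_2)\,T_{uu}(x_3)}\,.
\label{Idef}
\end{equation}
The three points are $x_1=(-s_1,0,y_1)$, $x_2=(-s_2,0,w)$ and $x_3=(u,v,0)$.

\section{Shape Deformations from the Conformal Collider}
\label{collider}

We first set $\xi=0$, and restore it in section \ref{marginal}.

\subsection{Collider Setup}
\label{setup}

Contract the stress tensor at $x_i$ twice with a null vector $z_i$. The three-point function then takes the form \cite{CPPR}
\begin{equation}
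\vev{TTT}=\frac{P(V,H)}{(x_{12}^2x_{13}^2x_{23}^2)^{\nu+1}}\,,
\label{TTT}
\end{equation}
where $P$ is a polynomial, of degree two in each $z_i$, in the structures
\begin{equation}
H_{ij}=x_{ij}^2\,z_i\cdot z_j-2(z_i\cdot x_{ij})(z_j\cdot x_{ij})\,,\qquad
V_1=\frac{(z_1\cdot x_{12})\,x_{13}^2-(z_1\cdot x_{13})\,x_{12}^2}{x_{23}^2}
\end{equation}
and the cyclic images $V_2,V_3$. Only one combination of the coefficients of $P$ will matter. Write the terms containing neither $H_{12}$ nor $H_{23}$ as $V_2^2\sum_{j=0}^2c_jH_{13}^j(V_1V_3)^{2-j}$, and define
\begin{equation}
\lambda=\frac14\sum_{j=0}^2c_j\Big(-\frac12\Big)^j\Big(\frac14\Big)^{2-j}.
\label{lamdef}
\end{equation}

We claim that $\lambda$ is a collider energy flux. Take $z_1=z_3=\ell$ and $z_2=\pa_v$, and send $u_2\to\infty$ at fixed $v_2$ and $y_2=0$. In this limit $H_{12}$ and $H_{23}$ stay finite, while
\begin{equation}
V_2\to-\frac{u_2^2\,v_{13}}{2x_{13}^2}\,,\qquad V_1V_3\to\frac{v_{13}^2}{4}\,,\qquad H_{13}=-\frac{v_{13}^2}{2}\,.
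\end{equation}
The terms with $V_2^2$ dominate, and so
\begin{equation}
u_2^{d-2}\,\vev{T_{uu}(x_1)T_{vv}(x_2)T_{uu}(x_3)}\to
\lambda\,\frac{v_{13}^6}{(x_{13}^2)^{\nu+3}\,(v_{21}v_{23})^{\nu+1}}\,.
\label{lim1}
\end{equation}
The integral of this expression over $v_2$, in Wightman ordering, is proportional to the matrix element $\vev{T_{uu}\,\E\,T_{uu}}$ of the energy flux $\E$ in the direction of $\ell$.

To fix the normalization, introduce an auxiliary scalar $\varphi$ of dimension $d-2$, with $\vev{\varphi\varphi}=C_\varphi/x^{2d-4}$. It is only a bookkeeping device. The operator $\pa_u^2\varphi$ has the same two-point function as $T_{uu}$ if we choose
\begin{equation}
C_\varphi=\frac{C_T}{4(d-2)(d-1)d(d+1)}\,.
\label{Cphi}
\end{equation}
The Ward identity fixes its coupling to the stress tensor \cite{OP}:
\begin{equation}
\vev{\varphi(x_1)\,T(x_2)\,\varphi(x_3)}=-\frac{d(d-2)\,C_\varphi}{(d-1)S_d}\;
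\frac{V_2^2}{(x_{13}^2)^{\nu-3}\,(x_{12}^2x_{23}^2)^{\nu+1}}\,.
\label{phiT}
\end{equation}
Apply $\pa_{u_1}^2\pa_{u_3}^2$ and take the same limit. At leading order the derivatives act only on the net factor $(x_{13}^2)^{1-\nu}$. The result has the form \eqref{lim1}, with $\lambda$ replaced by $-N_dC_\varphi$, where
\begin{equation}
N_d=\frac{d(d-2)}{4(d-1)S_d}\,\frac{\Gamma(\nu+3)}{\Gamma(\nu-1)}\,.
\end{equation}

Now compare the two fluxes at fixed total momentum, working in its rest frame. The state created by $\pa_u^2\varphi$ radiates isotropically. For a state created by $\epsilon^{kl}T_{kl}$, with $\epsilon$ spatial and traceless, the flux in the direction $\hat n$ is the isotropic one multiplied by \cite{HM,Buchel}
\begin{equation}
1+t_2\Big(\frac{|\epsilon\cdot\hat n|^2}{|\epsilon|^2}-\frac1{d-1}\Big)
+t_4\Big(\frac{|\hat n\cdot\epsilon\cdot\hat n|^2}{|\epsilon|^2}-\frac{2}{d^2-1}\Big).
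\end{equation}
By conservation and tracelessness, $T_{uu}$ creates the polarization $\epsilon_{kl}=\hat n_k\hat n_l-\delta_{kl}/(d-1)$, where $\hat n$ is the direction of $\ell$. Both ratios above then equal $(d-2)/(d-1)$, and the factor becomes $E_T$ of eq.~\eqref{ET}. It does not depend on the momentum. Therefore
\begin{equation}
\lambda=-N_d\,C_\varphi\,E_T\,.
\label{lamE}
\end{equation}

\subsection{The Mismatch at Second Order}
\label{second}

We return to the configuration of eq.~\eqref{Idef}, with all $z_i=\ell$, and set
\begin{equation}
A=x_{13}^2=\rho^2+y_1^2+vs_1\,,\quad B=x_{23}^2=\rho^2+w^2+vs_2\,,\quad Y=x_{12}^2=(y_1-w)^2\,.
\end{equation}
The structures reduce to
\begin{equation}
H_{12}=0\,,\quad H_{13}=H_{23}=-\frac{v^2}{2}\,,\quad
V_1=\frac{vY}{2B}\,,\quad V_2=-\frac{vY}{2A}\,,\quad V_3=\frac{v(B-A)}{2Y}\,.
\end{equation}
Each surviving monomial $H_{13}^jH_{23}^kV_1^{2-j}V_2^{2-k}V_3^{2-j-k}$ is a constant times
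\begin{equation}
\frac{v^6\,Y^2}{A^2B^2}\,A^kB^j(B-A)^{2-j-k}\,.
\end{equation}
Since $G$ is symmetric under $1\leftrightarrow2$, it follows that
\begin{equation}
G=v^6\,\frac{\lambda\,(A^2+B^2)+\lambda'AB}{Y^{\nu-1}\,(AB)^{\nu+3}}
\label{G}
\end{equation}
for some constant $\lambda'$. The coefficient of $B^2$ comes only from the monomials with $k=0$, and it is exactly the combination \eqref{lamdef}.

The integrals over $s_1$ and $s_2$ converge. With $A_0=\rho^2+y_1^2$ and $B_0=\rho^2+w^2$, they give
\begin{equation}
\frac{v^3}{\nu\,Y^{\nu-1}}\left[\frac{\lambda\,A_0^{-\nu-1}B_0^{-\nu}}{(\nu+1)(\nu+2)}
+\frac{\lambda'A_0^{-\nu}B_0^{-\nu-1}}{(\nu+1)^2}
+\frac{\lambda\,A_0^{1-\nu}B_0^{-\nu-2}}{(\nu-1)(\nu+2)}\right].
\label{three}
\end{equation}
We split the $y_1$ integral into three regions, using a small cutoff $\varepsilon_0$.

\emph{The region $|y_1|<|w|/2$.} At large $w$, the three terms of eq.~\eqref{three} are of order $w^{2-2d}$, $w^{-2d}$ and $w^{-2d-2}\log|w|$. Only the first survives in eq.~\eqref{master}. In it, $Y/w^2$ is bounded below and tends to one, so we may take the limit under the integral.

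\emph{The region $|y_1|>|w|/2$, $|y_1-w|>\varepsilon_0$.} Each term is at most of order $w^{-2d-2}\log(|w|/\varepsilon_0)$, and does not contribute.

\emph{The region $|y_1-w|<\varepsilon_0$.} Here two operators approach the same null line, so contact terms and operator ordering could matter. We use the light-cone OPE. Only the stress tensor family has a nonzero two-point function with the probe. The leading twist term of this family is a superposition of $T_{uu}$ along the line, and higher twists are suppressed by powers of $\varepsilon_0$. Since $K_0$ is boost invariant, the superposition has the boost weight of $L(w)$ and must be proportional to $L(w)$. By eq.~\eqref{first}, its contribution decays as $w^{-2d-2}$. Thus this region can affect $h_n$, but not $\M_n$.

Using $\int d^{d-2}y_1\,A_0^{-\nu-1}=\pi^{\nu-1}\rho^{-4}/\Gamma(\nu+1)$ and eq.~\eqref{lamE}, we are left with
\begin{equation}
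\lim_{|w|\to\infty}w^{2d-2}I(w)=\frac{\pi^{\nu-1}\lambda}{\nu\,\Gamma(\nu+3)}\,\frac{v}{u^2}
=-\frac{(d-2)^2}{8\pi(d-1)}\,C_\varphi E_T\,\frac{v}{u^2}\,.
\label{Ilim}
\end{equation}
The dependence on $u$ and $v$ is the one required by eq.~\eqref{far}. Substituting in eq.~\eqref{master},
\begin{equation}
\M_n=4\pi^2(n-1)^2\,\frac{(d-2)^2}{d-1}\,C_\varphi\,E_T+\cdots\,.
\label{Mres}
\end{equation}
With eq.~\eqref{Cphi}, this is eq.~\eqref{main} with $E=E_T$.

\subsection{Scalars of Dimension $d-2$}
\label{marginal}

Consider first the defect $\exp(-g\int O)$ on its own, with $\vev{OO}=C_O/x^{2d-4}$ and $g$ small. It corresponds to $\X=\pa_u^2O$, with $2\pi(n-1)$ replaced by $g$. On the null plane, eq.~\eqref{phiT} gives
\begin{equation}
\vev{O(x_1)O(x_2)T_{uu}(x_3)}=-\frac{d(d-2)\,C_O}{4(d-1)S_d}\;\frac{v^2\,(A^{-1}-B^{-1})^2}{(ABY)^{\nu-1}}\,.
\label{OOT}
\end{equation}
Acting with $\pa_{u_1}^2\pa_{u_2}^2$ produces eq.~\eqref{G} with $\lambda=-N_dC_O$, so section \ref{second} applies unchanged. The weight of this defect follows from integrating eq.~\eqref{OOT} over $\Si$, which we do in appendix \ref{appA}. The results are
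\begin{equation}
\M=\frac{(d-2)^2}{d-1}\,g^2C_O\,,\qquad \Cc=\frac{d(d-2)}{d-1}\,g^2C_O\,.
\label{scalardefect}
\end{equation}
Their sum is $C_D=2(d-2)g^2C_O$. This is the norm of $D_a=g\,\pa_aO$, which checks the method independently.

For the twist operator we also need the cross terms between $T$ and $O$. The correlator $\vev{TTO}$ has a unique structure \cite{OP}, so we can calibrate it with a free scalar $\phi$, for which
\begin{equation}
T_{uu}=(\pa_u\phi)^2-\xi_0\,\pa_u^2\phi^2\,,\qquad \xi_0=\frac{d-2}{4(d-1)}\,.
\end{equation}
Define a constant $\xi_*$ in our CFT by $\vev{TTO}/C_O=(\xi_*/\xi_0)\,\vev{TT\phi^2}/C_{\phi^2}$. The ratio $\vev{TOO}/C_O$ is the same in all theories, so
\begin{equation}
\frac{1}{C_O}\,\vev{(T_{uu}+\xi_*\pa_u^2O)\;O\;T}=\frac{\xi_*}{\xi_0\,C_{\phi^2}}\,\vev{(\pa_u\phi)^2\;\phi^2\;T}\,.
\label{calib}
\end{equation}
Appendix \ref{appA} shows that the right side vanishes in each of the following situations:
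\begin{itemize}
\item[(a)] the first two operators lie on different generators of the plane $v=0$;
\item[(b)] the last operator is the detector $\E$;
\item[(c)] the first operator is integrated to form the modular Hamiltonian of the flat cut, and the second lies on $\Si$.
\end{itemize}
In each case, the $\xi$-dependent part of $\vev{\X\X T}$ is therefore $(\xi^2-2\xi\xi_*)\vev{\pa_u^2O\,\pa_u^2O\,T}$.

By (a), the coefficient in eq.~\eqref{G} becomes $\lambda=-N_dC_\varphi E$, with
\begin{equation}
E=E_T+\frac{C_O}{C_\varphi}\,\big(\xi^2-2\xi\xi_*\big)\,.
\label{Efull}
\end{equation}
This gives eq.~\eqref{main} for any $\xi$. By (b), the same $E$ is the matrix element $\vev{\X\,\E\,\X}$, in units of the positive quantity $\vev{\pa_u^2\varphi\,\E\,\pa_u^2\varphi}$. The ANEC then implies $E\geq0$. Positivity for every $\xi$ is the interference bound of \cite{CMT} for a scalar of dimension $d-2$.

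By (c), the shift in $h_n$ is that of the scalar defect with $g^2=4\pi^2(n-1)^2(\xi^2-2\xi\xi_*)$. At $\xi=0$, the second derivative of $h_n$ was computed from $\vev{TTT}$ in \cite{HMS,LLPS}, and we use the form given in eq.~(19) of \cite{CM}. Adding the shift from eq.~\eqref{scalardefect},
\begin{equation}
\pa_n^2\Cc\big|_{n=1}=-\frac{2\pi^2C_T}{(d-1)^2(d+1)}\,\big[\,Q_T+E_T-E\,\big]\,,
\label{hpp}
\end{equation}
where
\begin{equation}
Q_T=2d^2-4d+1+\frac{(d-2)(d-3)(2d-1)}{d(d-1)}\,t_2+\frac{(d-2)(7d^3-19d^2-8d+8)}{d(d^2-1)(d+2)}\,t_4\,.
\end{equation}
Eqs.~\eqref{main} and \eqref{hpp} determine $\pa_n^2C_D|_{n=1}$ completely.

Finally, the left side of eq.~\eqref{law} is the second derivative of $\M_n-\frac{d-2}{d}\Cc$. The quantity $E$ cancels in this combination, leaving
\begin{equation}
\frac{2\pi^2(d-2)\,C_T}{d(d-1)^2(d+1)}\,(E_T+Q_T)\,.
\end{equation}
Collecting terms,
\begin{equation}
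E_T+Q_T=2(d-1)^2+\frac{2(d-1)(d-3)}{d}\,t_2+\frac{8(d-1)(d^2-2d-2)}{d(d+1)(d+2)}\,t_4\,.
\end{equation}
This proves eq.~\eqref{law}. The combination found by Chu and Miao is the one which vanishes on the scalar defect \eqref{scalardefect}.

\subsection{Chemical Potential}
\label{charged}

Let the CFT have a conserved current with $\vev{J_u(x)J_u(0)}=-C_Jv^2/(2x^{2d})$, and replace $\varrho^n$ by $(\varrho\,e^{\mu Q})^n$ \cite{Belin}. Eq.~\eqref{DT} is unchanged \cite{BBCG}. We assume here that no scalar of dimension $d-2$ is sourced. The exponent in eq.~\eqref{expand} gains the term $n\mu\int d^{d-2}y\int_{-\infty}^fdu\,J_u$, up to a sign which will not matter.

There is no cross term with $K_f$. The parity-even part of $\vev{TJT}$ vanishes \cite{CPPR}, and its anomalous part in $d=4$ vanishes when all polarizations are equal.

The correlator $\vev{JJT}$ is a linear combination of its values for a free fermion and a free complex scalar \cite{OP}. We evaluate both with the two currents on different generators of $v=0$. For the fermion the result is zero, since $\gamma_u(\gamma\cdot x_{12})\gamma_u\propto\ell\cdot x_{12}=0$. For the scalar, only the undifferentiated contraction between the currents survives. This gives $\pa_{u_1}\pa_{u_2}$ of eq.~\eqref{OOT} with $O=\phi^*\phi$, for which $C_O=C_J/(2d-4)$.

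The collider flux in a state created by the current is proportional to $1+a_2(\cos^2\theta-\frac1{d-1})$ \cite{HM}. Its value along the polarization is $E_J=1+\frac{d-2}{d-1}a_2$, which equals $0$ for the fermion and $d-1$ for the scalar. By linearity, in any CFT the current acts in our integral as a scalar defect with
\begin{equation}
g^2C_O=\frac{\mu^2\,C_JE_J}{2(d-1)(d-2)}\,.
\end{equation}
Contact terms are treated as in section \ref{second}. Eq.~\eqref{scalardefect} then gives, to quadratic order in $n-1$ and $\mu$,
\begin{equation}
C_D-\Cc=\frac{d-2}{(d-1)^2}\left[\frac{\pi^2\,C_TE_T}{d(d+1)}\,(n-1)^2+\frac{C_JE_J}{2}\,\mu^2\right].
\label{mu}
\end{equation}
The mismatch is non-negative for real $\mu$. A monodromy defect has $n=1$ and imaginary $\mu$, so at this order it obeys the opposite inequality, $C_D\leq\Cc$.

\subsection{Examples}
\label{examples}

\emph{Holographic theories.} In Gauss-Bonnet gravity with coupling $\lambda_{\rm GB}$, the parameters of \cite{Buchel} give
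\begin{equation}
E_T=1+\frac{2d}{d-2}\Big(\frac{1}{\sqrt{1-4\lambda_{\rm GB}}}-1\Big)\,.
\end{equation}
Eq.~\eqref{main} then reproduces the Einstein gravity mismatch of \cite{BCDGMM} in every $d$, and the Gauss-Bonnet mismatches found there for $d=4,5,6$. The flux vanishes at $\lambda_{\rm GB}=-(3d+2)(d-2)/(4(d+2)^2)$, which is the lower unitarity bound. For general $t_2$ and $t_4$ we recover eq.~(20) of \cite{CM}. No holographic input entered the derivation of eq.~\eqref{main}.

\emph{Free fields.} Free fermions and Maxwell fields have $E_T=0$. A free scalar has $E_T>0$. However, its modular Hamiltonian has $\xi=\xi_0$ \cite{LLPS}, so that $\X=(\pa_u\phi)^2$ and $E=0$. The second order mismatch vanishes in all three cases.

\emph{Supersymmetry.} The $R$-current of a four-dimensional $\mathcal N=1$ theory has $C_T=10\,C_J$ and $E_J=E_T=3-2a/c$ \cite{HM}. The supersymmetric twist operator has $\mu=i\pi(n-1)$ at leading order. The two terms of eq.~\eqref{mu} then cancel, as required by \cite{BL}.

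\emph{Corners in $d=3$.} The entropy of an almost smooth corner is governed by a coefficient $\sigma_n\propto C_D/(n-1)$ \cite{BMMS}. Eqs.~\eqref{main} and \eqref{hpp} give
\begin{equation}
\pa_n\log\sigma_n\big|_{n=1}=-\frac56+\frac{t_4}{120}+\frac{E-E_T}{6}\,.
\label{corner}
\end{equation}
A free fermion has $t_4=-4$, and a free scalar has $t_4=4$ and $E-E_T=-2$. The slopes are $-13/15$ and $-17/15$, in agreement with the free field results of \cite{BMW}.

The Ising CFT has no $\mathbb Z_2$-even scalar of dimension at most one, so its symmetric twist defect has $\xi=0$. The bootstrap values $n_B=0.933444559(75)$ and $n_F=0.013094116(33)$ \cite{Ising} give $t_4=4(n_B-n_F)/(n_B+n_F)\simeq3.8893$. Hence
\begin{equation}
\pa_n\log\sigma_n\big|_{n=1}\simeq-0.8009\qquad\text{(3d Ising)}\,.
\end{equation}
The relation $C_D=\Cc$ would give $-0.8831$ instead. The slope is also far from that of the free scalar, although the two theories have similar $C_T$ and $t_4$.

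\section{Shape Deformations from Hydrodynamics}
\label{fluid}

We now turn to small $n$. Setting $u=e^{\chi+t}$ and $v=e^{\chi-t}$, a Weyl transformation maps the wedge to $\mathbb R\times H^{d-1}$, with metric
\begin{equation}
ds^2=-dt^2+d\chi^2+e^{-2\chi}dy^2\,.
\end{equation}
The state $\varrho^n$ becomes thermal, with temperature $T=1/(2\pi n)$.

Let us move the entangling surface along the \emph{past} horizon $u=0$. This deformation is generated by $P_f=\int d^{d-2}y\,dv\,f\,T_{vv}$, which annihilates the vacuum \cite{CTT}. The change in the stress tensor is thus the thermal expectation value of its commutator with $P_f$. Since the past horizon lies at $t=-\infty$, this is the retarded response to a disturbance in the far past. The usual dissipative constitutive relations therefore apply. A deformation along the future horizon would give the time-reversed solution.

For a distant deformation, we contract eq.~\eqref{farall} with $\pa_v$ and multiply by the Weyl factor $\rho^d$. The anomaly does not depend on the state and drops out of the variation. In an orthonormal frame,
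\begin{equation}
\delta T_{tt}=\delta T_{t\chi}=\Cc\,\psi\,,\qquad
\delta T_{\chi\chi}=(\Cc+2\M_n)\,\psi\,,\qquad
\delta T_{ij}=-\frac{2\M_n}{d-2}\,\psi\,\delta_{ij}\,,
\label{mode}
\end{equation}
where $\psi$ is a constant times $e^{t+(d-1)\chi}$. This tensor is conserved and traceless for any value of $\M_n$.

We decompose it in the Landau frame, about the equilibrium energy density $\varepsilon$ and pressure $P$. The fluid velocity points along $\chi$ and equals $U=-\Cc\psi/(\varepsilon+P)$. The shear stress is
\begin{equation}
\Pi_{\chi\chi}=\delta T_{\chi\chi}-\frac{\delta T_{tt}}{d-1}=\Big(2C_D-\frac{d}{d-1}\,\Cc\Big)\psi\,.
\end{equation}
The velocity gradients are $\nabla_\chi U_\chi=(d-1)U$ and $\nabla_iU_j=-U\delta_{ij}$, so the expansion is $U$. The shear tensor, normalized as twice the symmetric traceless part of $\nabla U$, has
\begin{equation}
\sigma_{\chi\chi}=2(d-1)U-\frac{2U}{d-1}=\frac{2d(d-2)}{d-1}\,U\,.
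\end{equation}
Both $\Pi$ and $\sigma$ are traceless and symmetric about the $\chi$ axis, so they are proportional. Writing $\Pi_{\mu\nu}=-\eta_n\sigma_{\mu\nu}$, we obtain
\begin{equation}
\frac{C_D}{\Cc}=\frac{d}{2(d-1)}\left[1+2(d-2)\,\frac{\eta_n}{\varepsilon+P}\right].
\label{exact}
\end{equation}
No approximation has been made so far. The shape dependence is equivalent to an effective viscosity $\eta_n$ for the mode \eqref{mode}.

At small $n$, the curvature and the gradients of $\psi$ are of order one, while $T$ is large. The linearized constitutive relation of a conformal fluid is, to second order in gradients \cite{BRSSS},
\begin{equation}
\Pi_{\mu\nu}=-\eta\,\sigma_{\mu\nu}+\eta\,\tau_\pi\,\pa_t\sigma_{\mu\nu}+(\text{Weyl tensor term})\,.
\end{equation}
The last term vanishes because the background is conformally flat. Since $\pa_t\psi=\psi$, we have $\eta_n=\eta\,(1-\tau_\pi+O(n^2))$. Also $\varepsilon+P=Ts\,(1+O(n^2))$, where $s$ is the flat space entropy density. Substituting these and $T=1/(2\pi n)$ into eq.~\eqref{exact} gives eq.~\eqref{hydro}.

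Thermal fluctuations are suppressed at large central charge. Otherwise they correct the viscosity at frequency $\omega$ by a relative amount $(\omega/T)^{(d-3)/2}$, up to logarithms \cite{KY}. This adds a term of order $n^{(d-1)/2}$, again up to logarithms, to the bracket in eq.~\eqref{hydro}. The limiting ratio is therefore unaffected for all $d\geq3$, the term of order $n$ for $d\geq4$, and the term of order $n^2$ for $d\geq6$.

\section{Discussion}
\label{discussion}

We can now answer the questions of section \ref{intro}. First, the second order mismatch vanishes at the Gauss-Bonnet bound because it is the very energy flux whose positivity gives that bound. Second, $\pa_n^2C_D|_{n=1}$ is fixed by $\vev{TTT}$ unless a scalar of dimension $d-2$ enters the modular Hamiltonian. The obstruction in $d=3$ is the last term of eq.~\eqref{corner}, and it cancels in the combination \eqref{law}. Third, the limit $n\to0$ is insensitive to higher curvature couplings because it is governed by an ideal fluid. Free theories escape this conclusion because they have no hydrodynamic regime.

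It follows that the failure of $C_D=\Cc$ is not special to holography. The relation fails near $n=1$ whenever $E>0$. For $\xi=0$, the bound of \cite{CMT} guarantees this as soon as the $T\times T$ OPE contains a scalar of dimension between $d-2$ and $2d$. The relation also fails near $n=0$ in every CFT with a hydrodynamic regime. In that limit the shape dependence of a vacuum entanglement measure determines dissipative transport coefficients.

We have established the inequality $C_D\geq\Cc$ only near these two values of $n$. At small $n$ it holds because $h_n<0$ and the ratio \eqref{hydro} is less than one. We have not proved it at intermediate or large $n$. The next term of eq.~\eqref{expand} involves a four-point function on the null plane, which is not fixed by conformal symmetry. Eq.~\eqref{far} remains valid at every order and would be a natural starting point for that calculation.

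\appendix

\section{Identities for Scalars of Dimension $d-2$}
\label{appA}

Let $G_\phi$ be the free scalar propagator, normalized by $-\nabla^2G_\phi=\delta^d$. The connected correlator on the right side of eq.~\eqref{calib} is a Wick triangle:
\begin{equation}
\vev{(\pa_u\phi)^2(x_1)\,\phi^2(x_2)\,T(x_3)}=4\;\pa_{u_1}G_\phi(x_{12})\;\pa_{u_1}\vev{\phi(x_1)\phi(x_2)T(x_3)}\,.
\end{equation}

In situation (a), the first factor is proportional to $v_{12}$ and vanishes.

In situation (b), the stress tensor is $T_{vv}$ at $u_3\to\infty$. It is bilinear in $\phi$, so $\vev{\phi\phi T}$ depends on $x_1$ only through derivatives of $G_\phi(x_{13})$. Each derivative $\pa_{u_1}$ costs a factor $1/u_3$, and the second factor does not contribute to the flux.

In situation (c), we use conservation to write the modular Hamiltonian on the half-plane $x^0=0$, $x^1=-\rho'<0$. Including the boundary term with coefficient $\xi_0$, it is
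\begin{equation}
K_0=\pi\int\rho'\,d\rho'\,d^{d-2}y'\,\big[(\pa_0\phi)^2+(\nabla\phi)^2\big]\,.
\end{equation}
Let $y\in\Si$, and let $F(\rho',y')$ be the restriction of $G_\phi(x'-x)$ to this half-plane. Since $\pa_0G_\phi(x'-y)=0$ there,
\begin{equation}
\vev{K_0\,\phi(y)\phi(x)}=\int2\pi\rho'\,d\rho'\,d^{d-2}y'\;\nabla G_\phi(x'-y)\cdot\nabla F\,.
\end{equation}
The measure is that of $\mathbb R^d$ for functions invariant under rotations about $\Si$, and $G_\phi(x'-y)$ is such a function. Extending $F$ in the same way and integrating by parts gives $F(0,y)=G_\phi(x-y)$. Thus inserting $K_0$ on a propagator which ends on $\Si$ returns the same propagator. It follows that $\vev{K_0\,\phi^2(y)\,T(x)}=2\vev{\phi^2(y)\,T(x)}=0$.

It remains to compute the weight of the scalar defect. Its stress tensor is $\frac12g^2\iint\vev{OOT_{uu}}$. Comparing eq.~\eqref{OOT} with eq.~\eqref{defs}, and setting $p=d-2$,
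\begin{equation}
h=\frac{\pi(d-2)\,g^2C_O}{(d-1)S_d}\,\mathcal J\,,\qquad
\mathcal J=\int d^py_1\,d^py_2\,\frac{(A^{-1}-B^{-1})^2}{(ABY)^{p/2}}\,,
\end{equation}
where now $A=1+y_1^2$, $B=1+y_2^2$ and $Y=y_{12}^2$. We project stereographically to the unit sphere $S^p$. Let $\gamma$ be the angle between the two points and $Z_1,Z_2$ their heights along the polar axis. Then
\begin{equation}
d^py_1=(A/2)^p\,d\Omega_1\,,\qquad Y=AB\sin^2\tfrac\gamma2\,,\qquad A^{-1}-B^{-1}=\tfrac12(Z_1-Z_2)\,.
\end{equation}
Averaging over the direction of the axis replaces $(Z_1-Z_2)^2$ by $4\sin^2\frac\gamma2/(p+1)$. Hence
\begin{equation}
\mathcal J=\frac{S_{p+1}S_p}{4^p(p+1)}\int_0^\pi d\gamma\,\sin^{p-1}\!\gamma\;\sin^{2-p}\tfrac\gamma2
=\frac{S_{p+1}S_p}{2^p\,p\,(p+1)}=\frac{2\pi^{d-2}}{\Gamma(d)}\,.
\end{equation}
Inserting this in eq.~\eqref{conj} gives the second formula of eq.~\eqref{scalardefect}.

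\section{The Small $n$ Expansion in Einstein Gravity}
\label{appB}

With unit AdS radius, the holographic problem of \cite{BCDGMM} is to solve
\begin{equation}
(r^{d-1}Fk')'=r^{d-1}\Big(\frac{d-3}{r^2}+\frac1F\Big)k\,,\qquad F=r^2-1-\frac{m}{r^{d-2}}\,.
\end{equation}
The horizon obeys $F(r_h)=0$ and $F'(r_h)=2/n$, and regularity requires $k\propto(r-r_h)^{n/2}$. With $k\to1$ at infinity and $\beta_n$ the coefficient of $r^{-d}$ in $k$, the result of that reference can be written as
\begin{equation}
\frac{C_D}{\Cc}=\frac{d}{2(d-1)}\Big[1-\frac{2(d-2)}{m}\,(\beta_n-\beta_1)\Big].
\end{equation}

The function $W=r^{d-1}Fk'/k-r^{d-2}$ satisfies
\begin{equation}
W'=\frac{m\,r^{d-2}-2r^{d-2}W-W^2}{r^{d-1}F}\,,\qquad W(r_h)=r_h^{d-1}-r_h^{d-2}\,,
\end{equation}
and $W(\infty)=-d(\beta_n-\beta_1)$. Comparing with eq.~\eqref{exact}, we have $\eta_n/(\varepsilon+P)=W(\infty)/(dm)$.

At small $n$, $r_h=2/(dn)$ and $m=r_h^d$, both up to relative corrections of order $n^2$. At leading order $W$ is the constant $r_h^{d-1}$. One iteration gives
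\begin{equation}
W(\infty)=r_h^{d-1}-r_h^{d-2}+r_h^{d-2}\int_1^\infty\frac{x^{d-2}-1}{x(x^d-1)}\,dx+O(r_h^{d-3})\,.
\end{equation}
The integral equals $-H_{2/d-1}/d$, where $H_z$ is the harmonic number. Therefore
\begin{equation}
\frac{\eta_n}{\varepsilon+P}=\frac n2\Big[1-\frac{d+H_{2/d-1}}{2}\,n+O(n^2)\Big].
\end{equation}
This agrees with eq.~\eqref{hydro} for $\eta/s=1/(4\pi)$ and $2\pi T\tau_\pi=(d+H_{2/d-1})/2$. These are the known transport coefficients of Einstein gravity \cite{BRSSS,BLMMS}. In $d=4$ the second one is $2-\log2$.

\begin{thebibliography}{99}
\bibitem{BMMS} L.~Bianchi, M.~Meineri, R.~C.~Myers and M.~Smolkin, \emph{R\'enyi entropy and conformal defects}, arXiv:1511.06713.
\bibitem{HMS} L.-Y.~Hung, R.~C.~Myers and M.~Smolkin, \emph{Twist operators in higher dimensions}, arXiv:1407.6429.
\bibitem{LMS} J.~Lee, L.~McGough and B.~R.~Safdi, \emph{R\'enyi entropy and geometry}, arXiv:1403.1580.
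\bibitem{LP} A.~Lewkowycz and E.~Perlmutter, \emph{Universality in the geometric dependence of R\'enyi entropy}, arXiv:1407.8171.
\bibitem{BMW} P.~Bueno, R.~C.~Myers and W.~Witczak-Krempa, \emph{Universal corner entanglement from twist operators}, arXiv:1507.06997.
\bibitem{BM} P.~Bueno and R.~C.~Myers, \emph{Universal entanglement for higher dimensional cones}, arXiv:1508.00587.
\bibitem{FLP} T.~Faulkner, R.~G.~Leigh and O.~Parrikar, \emph{Shape dependence of entanglement entropy in conformal field theories}, arXiv:1511.05179.
\bibitem{Dong} X.~Dong, \emph{Shape dependence of holographic R\'enyi entropy in conformal field theories}, arXiv:1602.08493.
\bibitem{BCDGMM} L.~Bianchi, S.~Chapman, X.~Dong, D.~A.~Galante, M.~Meineri and R.~C.~Myers, \emph{Shape dependence of holographic R\'enyi entropy in general dimensions}, arXiv:1607.07418.
\bibitem{BDF} S.~Balakrishnan, S.~Dutta and T.~Faulkner, \emph{Gravitational dual of the R\'enyi twist displacement operator}, arXiv:1607.06155.
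\bibitem{CM} C.-S.~Chu and R.-X.~Miao, \emph{Universality in the shape dependence of holographic R\'enyi entropy for general higher derivative gravity}, arXiv:1608.00328.
\bibitem{BBCG} S.~Baiguera, L.~Bianchi, S.~Chapman and D.~A.~Galante, \emph{Shape deformations of charged R\'enyi entropies from holography}, arXiv:2203.15028.
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, \emph{Conformal collider physics: energy and charge correlations}, arXiv:0803.1467.
\bibitem{FLPW} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, \emph{Modular Hamiltonians for deformed half-spaces and the averaged null energy condition}, arXiv:1605.08072.
\bibitem{HKT} T.~Hartman, S.~Kundu and A.~Tajdini, \emph{Averaged null energy condition from causality}, arXiv:1610.05308.
\bibitem{Wall} A.~C.~Wall, \emph{A proof of the generalized second law for rapidly changing fields and arbitrary horizon slices}, arXiv:1105.3445.
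\bibitem{CTT} H.~Casini, E.~Test\'e and G.~Torroba, \emph{Modular Hamiltonians on the null plane and the Markov property of the vacuum state}, arXiv:1703.10656.
\bibitem{LLPS} J.~Lee, A.~Lewkowycz, E.~Perlmutter and B.~R.~Safdi, \emph{R\'enyi entropy, stationarity, and entanglement of the conformal scalar}, arXiv:1407.7816.
\bibitem{HN} C.~P.~Herzog and T.~Nishioka, \emph{The edge of entanglement: getting the boundary right for non-minimally coupled scalar fields}, arXiv:1610.02261.
\bibitem{BFKW} S.~Balakrishnan, T.~Faulkner, Z.~U.~Khandker and H.~Wang, \emph{A general proof of the quantum null energy condition}, arXiv:1706.09432.
\bibitem{BCFLS} S.~Balakrishnan, V.~Chandrasekaran, T.~Faulkner, A.~Levine and A.~Shahbazi-Moghaddam, \emph{Entropy variations and light ray operators from replica defects}, arXiv:1906.08274.
\bibitem{ACM1} C.~A.~Ag\'on, H.~Casini and P.~J.~Martinez, \emph{R\'enyi entropies in the $n\to0$ limit and entanglement temperatures}, arXiv:2309.00044.
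\bibitem{ACM2} C.~A.~Ag\'on, H.~Casini and P.~J.~Martinez, \emph{Holographic R\'enyi $n\to0$ entropy and Euclidean fluids}, arXiv:2503.08773.
\bibitem{KOP} Y.~Kusuki, H.~Ooguri and S.~Pal, \emph{Universality of R\'enyi entropy in conformal field theory}, arXiv:2503.24353.
\bibitem{Billo} M.~Bill\`o, V.~Gon\c{c}alves, E.~Lauria and M.~Meineri, \emph{Defects in conformal field theory}, arXiv:1601.02883.
\bibitem{CPPR} M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, \emph{Spinning conformal correlators}, arXiv:1107.3554.
\bibitem{OP} H.~Osborn and A.~Petkou, \emph{Implications of conformal invariance in field theories for general dimensions}, arXiv:hep-th/9307010.
\bibitem{Buchel} A.~Buchel, J.~Escobedo, R.~C.~Myers, M.~F.~Paulos, A.~Sinha and M.~Smolkin, \emph{Holographic GB gravity in arbitrary dimensions}, arXiv:0911.4257.
\bibitem{CMT} C.~C\'ordova, J.~Maldacena and G.~J.~Turiaci, \emph{Bounds on OPE coefficients from interference effects in the conformal collider}, arXiv:1710.03199.
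\bibitem{Belin} A.~Belin, L.-Y.~Hung, A.~Maloney, S.~Matsuura, R.~C.~Myers and T.~Sierens, \emph{Holographic charged R\'enyi entropies}, arXiv:1310.4180.
\bibitem{BL} L.~Bianchi and M.~Lemos, \emph{Superconformal surfaces in four dimensions}, arXiv:1911.05082.
\bibitem{Ising} C.-H.~Chang et al., \emph{Bootstrapping the 3d Ising stress tensor}, arXiv:2411.15300.
\bibitem{BRSSS} R.~Baier, P.~Romatschke, D.~T.~Son, A.~O.~Starinets and M.~A.~Stephanov, \emph{Relativistic viscous hydrodynamics, conformal invariance, and holography}, arXiv:0712.2451.
\bibitem{KY} P.~Kovtun and L.~G.~Yaffe, \emph{Hydrodynamic fluctuations, long-time tails, and supersymmetry}, arXiv:hep-th/0303010.
\bibitem{BLMMS} S.~Bhattacharyya, R.~Loganayagam, I.~Mandal, S.~Minwalla and A.~Sharma, \emph{Conformal nonlinear fluid dynamics from gravity in arbitrary dimensions}, arXiv:0809.4272.
\end{thebibliography}

\end{document}
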